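\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textheight=9in,textwidth=7in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\partial}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cl}{c_{\mathrm{lin}}}
\newcommand{\ka}{k_{\mathrm{abs}}}
\newcommand{\up}{u_{\mathrm{p}}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Quenched Swift--Hohenberg fronts far from onset ---\\ parallel, oblique, and perpendicular stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
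\maketitle

\begin{abstract}
We construct stripe-forming fronts in the directionally quenched Swift--Hohenberg equation without assuming that the amplitude or the angle of the stripes is small. For every quench depth $0<\mu\le 16/25$, infinitely many fronts exist for almost every lateral wavenumber and quenching speed below the linear spreading speed. In the same symmetry class there are none at or above that speed. For parallel and oblique stripes we exclude only a discrete set of speeds at each lateral wavenumber. Such fronts exist for every $\mu>0$ and all speeds slightly below the spreading speed, and their wavenumbers follow the absolute spectrum.

The proof starts from the critical invasion front of the unquenched equation, which we show to exist and to be unique and non-degenerate for all $\mu>0$. We continue this front globally, using a priori bounds and real analyticity, and then attach the quench to its oscillatory tail.
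\end{abstract}

\section{Introduction}

A medium that is made unstable behind a moving line often develops regular stripes. The standard model for this process is
\begin{equation}\label{e:sh}
u_t=-(1+\Delta)^2u-\mu\sign(x-ct)\,u-u^3,\qquad (x,y)\in\R^2,\quad \mu,c>0 .
\end{equation}
We ask which speeds $c$ allow stripes with a given lateral wavenumber $k_y$ to be grown.

A stripe $\up(k_xx+k_yy)$, with $k^2=k_x^2+k_y^2>0$, is given by a nonzero $2\pi$-periodic solution of $(1+k^2\p_\theta^2)^2\up-\mu\up+\up^3=0$. We look for solutions $u=W(\xi,\theta)$ with $\xi=x-ct$ and $\theta=k_xx+k_yy\in\T=\R/2\pi\mathbb Z$. Writing
\[
\mc A=\big(1+(\p_\xi+k_x\p_\theta)^2+k_y^2\p_\theta^2\big)^2-c\p_\xi,
\]
we are led to
\begin{equation}\label{e:bvp}
\left\{\begin{array}{l}
\mc AW+\mu\sign(\xi)W+W^3=0,\\
W(\xi,\theta+\pi)=-W(\xi,\theta),\\
W(\xi,\cdot)\to0\ \text{ as }\xi\to\infty,\qquad W(\xi,\cdot)\to\up\ \text{ as }\xi\to-\infty,
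\end{array}\right.
\end{equation}
with uniform limits. Up to a linear change of variables, this is the problem posed by Goh and Scheel \cite{GS18,GS23}, restricted to solutions with the half-period symmetry of the stripes.

\begin{Definition}[Fronts]
A \emph{quenched front} is a solution of \eqref{e:bvp}. A \emph{free front} is a solution of \eqref{e:bvp} with the first line replaced by
\begin{equation}\label{e:free}
\mc AW-\mu W+W^3=0 .
\end{equation}
\end{Definition}

In \cite{GS18}, quenched fronts with $k_y=0$ are found for small $\mu$, by a center manifold construction carried out for $c/\sqrt\mu$ near $4$, and are then continued to small $k_y$. Later existence results concern $c=0$ with $\mu$ small \cite{SW}, or reduced phase equations \cite{AGGMS,CDGJS}. At finite $\mu$ the set of fronts has been mapped out numerically and asymptotically \cite{AGGMS,GS23}, but we know of no existence proof. To our knowledge, free Swift--Hohenberg fronts are also known only near onset \cite{CE86,EW,HJ}; see \cite{AHS} for a survey. The closest large-amplitude result is Scheel's Conley index construction of free fronts in the Cahn--Hilliard equation \cite{Sch}.

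Our results involve three explicit quantities. Put $a=1-k_y^2$ and
\[
\sigma(\beta)=\mu+4a\beta^2+8\beta^4-\min(0,a+3\beta^2)^2 .
\]
The \emph{linear spreading speed} is $\cl(k_y)=\min_{\beta>0}\sigma(\beta)/\beta$ if $a>-\sqrt\mu$, and $\cl=0$ otherwise. Next consider
\begin{equation}\label{e:obl}
a=\ell^2+\gamma^2-3\eta^2,\quad
\mu=4\ell^2\gamma^2+4\eta^2(\ell^2-\gamma^2)+12\eta^4,\quad
c=8\eta(\ell^2+\eta^2),\quad
k_x=\ell\,\frac{\ell^2-\gamma^2}{\ell^2+\eta^2}.
\end{equation}
If $-\sqrt{3\mu}/2<a<\sqrt\mu$, the first two equations have exactly one solution with $\gamma=\ell>0$, $\eta>0$, and we call the resulting speed $c_\perp(k_y)$. We set $c_\perp=0$ for $a\ge\sqrt\mu$, and $c_\perp=\cl$ for $a\le-\sqrt{3\mu}/2$. For $c_\perp<c\le\cl$, Lemma \ref{l:path} provides a branch of solutions of \eqref{e:obl} with $\eta>0$ and $0\le\gamma<\ell$. We denote the value of $k_x$ on it by $\ka(k_y,c)$. This is the wavenumber predicted by the absolute spectrum \cite{SS00,GS14,GS23}.

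Finally, we need the third harmonic of the stripes to be linearly damped,
\begin{equation}\label{e:H}
9k^2>1+\sqrt\mu .
\end{equation}

\paragraph{Main results.} The first theorem gives existence below the spreading speed.

\begin{Theorem}[Quenched fronts at finite amplitude]\label{t:1}
Let $\mu>0$. In (i) and (ii), fix any $k_y$ with $k_y^2<1+\sqrt{3\mu}/2$.
\begin{enumerate}
\item[(i)] The speeds in $(c_\perp,\cl)$ for which $k_x=\ka$ satisfies \eqref{e:H} form a nonempty interval $(c_0,\cl)$. For all $c$ in this interval, outside a set that can accumulate only at $c_0$, there are infinitely many quenched fronts $W^j$, $j\ge j_0$. Their wavenumbers are $k_x=\ka+O(1/j)$, and $W^j(\cdot-T_j,\cdot)$ converges uniformly to a free front for some $T_j=\pi j/\gamma+O(1)$.
\item[(ii)] For each fixed $j\ge1$ and all $c<\cl$ close enough to $\cl$, there is a quenched front $W^j$ with
\[
k_x=\ka(k_y,c)+O\big((\cl-c)^{3/2}\big).
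\]
As $c\to\cl$, $W^j(\cdot-T_j,\cdot)$ converges uniformly to a free front for some $T_j=\pi j/\gamma+O(1)$.
\item[(iii)] For almost every $(k_y,c)$ with $0<c<c_\perp(k_y)$ and $9k_y^2>1+\sqrt\mu$, there are infinitely many quenched fronts with $k_x=0$, distinct modulo shifts in $\theta$.
\item[(iv)] If $\mu\le16/25$, then $c_0=c_\perp$ and the last inequality in (iii) is automatic. If $k_y=0$ and $\mu\le144/169$, then $c_0=0$.
\end{enumerate}
\end{Theorem}

The construction rests on the following result for the unquenched equation.

\begin{Theorem}[The critical free front]\label{t:2}
Let $\mu>0$, $k_y^2<1+\sqrt\mu$, $k_y^2\neq1+\sqrt{3\mu}/2$, and $c=\cl(k_y)$. Let $k_x=\ka$ if $k_y^2<1+\sqrt{3\mu}/2$, and $k_x=0$ otherwise. Then there is a free front $W$, unique up to shifts in $\xi$ and $\theta$. It is regular in the sense of Definition \ref{d:good}, and
\[
W=\Re\big[(A\xi+B)\re^{\nu_0\xi+\ri\theta}\big]+O\big(\re^{(\Re\nu_0-\epsilon)\xi}\big)\quad\text{as }\xi\to\infty,\qquad A\ne0,
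\]
where $\epsilon>0$ and $\nu_0$ is the double root of the polynomial $p_1$ in \eqref{e:p}.
\end{Theorem}

The last theorem shows that the range of speeds is sharp.

\begin{Theorem}[Non-existence]\label{t:3}
For $\mu,c>0$ and $c\ge\cl(k_y)$ there is no quenched front, for any $k_x$.
\end{Theorem}

Thus, for $\mu\le16/25$ and up to a null set of parameters, \eqref{e:bvp} can be solved if and only if $c<\cl(k_y)$. We do not prove that the exceptional set is empty. Nor do we address stability, or non-degeneracy of the quenched fronts in the sense of \cite{GS18}.

\paragraph{Techniques.}
At $c=\cl$ the linear part of \eqref{e:free} is nonnegative in an exponentially weighted $L^2$-space. Collet and Eckmann \cite{CE02} used estimates of this kind to bound propagation speeds, and Theorem \ref{t:3} adapts their idea. Since $u^3$ is monotone, the same estimate also gives existence, uniqueness and transversality of the free front. This replaces the small parameter of \cite{GS18}.

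We then lower $c$ along a path on which the two slowest decay rates ahead of the front coincide. Compactness comes from local energy estimates and a spatial Lyapunov function, as in \cite{Sch}. Analytic continuation in the spirit of Dancer \cite{Dan,BT}, used for monotone fronts in \cite{CWW}, preserves transversality and both tail coefficients outside a discrete set. The two tail modes interfere, and the quench can be inserted once in each beat. This last mechanism was identified in \cite{GS14}, for the complex Ginzburg--Landau equation near the spreading speed.

\paragraph{Outline.}
Sections \ref{s:lin}, \ref{s:free} and \ref{s:qu} contain the proofs of Theorems \ref{t:3}, \ref{t:2} and \ref{t:1}. Section \ref{s:dis} discusses consequences and open questions.

\section{Linear theory and the speed limit --- proof of Theorem \ref{t:3}}\label{s:lin}

We set up weighted spaces, prove non-existence, and then locate the spatial eigenvalues of the trivial state.

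\subsection{Spaces and weights}\label{ss:sp}

All profiles contain only odd Fourier modes in $\theta$, and $f_n(\xi)$ denotes the coefficient of $\re^{\ri n\theta}$ in $f$. The operator $\mc L_+=\mc A-\mu$ multiplies $\re^{\nu\xi+\ri n\theta}$ by
\begin{equation}\label{e:p}
p_n(\nu)=\big(a_n+(\nu+\ri nk_x)^2\big)^2-\mu-c\nu,\qquad a_n=1-n^2k_y^2 .
\end{equation}
The roots of $p_{-n}$ are the conjugates of those of $p_n$. For real $\lambda$, the only possible imaginary root of $p_n+\lambda$ is $0$, because $\Im p_n(\ri q)=-cq$. Also $\Re p_n'(0)=-c$. Decreasing $\lambda$ from $+\infty$, we find that the numbers of roots of $p_n+\lambda$ in the open left and right half planes are
\begin{equation}\label{e:count}
(2,2)\ \text{ if }p_n(0)+\lambda>0,\qquad (3,1)\ \text{ if }p_n(0)+\lambda<0 .
\end{equation}

Let $Y$ be the space of profiles in $L^2(\R\times\T)$, and let $X\subset Y$ be the domain of $\mc A$. For bounded $\beta$,
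\begin{equation}\label{e:sym}
1+|p_n(-\beta+\ri q)|\asymp1+|q|+|n|+(q+nk_x)^4+n^4k_y^4 .
\end{equation}
The reciprocal is square integrable in $(q,n)$, so $X\subset H^1\cap C_0$. We write $X_{\alpha,\beta}$, $Y_{\alpha,\beta}$ for the functions $v$ with $\rho v\in X$, $Y$. Here $\rho>0$ is smooth, equal to $\re^{\alpha\xi}$ for $\xi<-1$ and to $\re^{\beta\xi}$ for $\xi>1$. For $\rho=\re^{\beta\xi}$ we write $X_\beta$, $Y_\beta$ and $\langle\cdot,\cdot\rangle_\beta$. We fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ for $\xi\le1$ and $\chi=0$ for $\xi\ge2$.

Whenever parameters vary, $k_y$ is either identically zero or never zero. In the variable $k\xi$ the space $X$ is then independent of the parameters, and $\mc A:X\to Y$ depends on them analytically. Statements about parameter dependence refer to this variable, with weights and cutoffs locally frozen in it.

The next lemma is standard; compare \cite{LM,SS08}.

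\begin{Lemma}\label{l:wt}
Let $\mc M=\mc L_++V$, with $V$ bounded and $\pi$-periodic in $\theta$.
\begin{enumerate}
\item[(a)] If $V=V(\theta)$, call $\nu$ a \emph{root} of $\mc M$ if $\mc M(\re^{\nu\xi}w(\theta))=0$ for some $w\ne0$. Each vertical strip contains finitely many roots, and $\mc M:X_\beta\to Y_\beta$ is invertible if none lies on $\Re\nu=-\beta$. On $Y_\beta\cap Y_{\beta'}$, two such inverses differ by the residues at the roots between the two lines.
\item[(b)] Let $V\to V_\pm(\theta)$ uniformly as $\xi\to\pm\infty$. Suppose that $\mc L_++V_-$ has no root on $\Re\nu=-\alpha$ and $\mc L_++V_+$ has none on $\Re\nu=-\beta$. Then $\mc M:X_{\alpha,\beta}\to Y_{\alpha,\beta}$ is Fredholm. Its index and kernel are unchanged if the lines move without meeting roots. The index drops by one if $\alpha$ decreases and the first line passes a single simple root.
\end{enumerate}
\end{Lemma}
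\begin{proof}
Part (a) follows from the Fourier--Laplace transform in $\xi$, \eqref{e:sym}, and the analytic Fredholm theorem. For (b), patch the two inverses from (a) with cutoffs; the errors are compact by \eqref{e:sym}. The index is locally constant. Enlarging the spaces can only enlarge the kernel and shrink the cokernel, so both are constant when the index is. For the last claim we may assume $V=V_-$ for $\xi<0$. By (a), a solution in the larger space with right-hand side in the smaller one lies in the smaller space, up to a multiple of $\chi\re^{\nu\xi}w$.
\end{proof}

\subsection{Proof of non-existence}

For $n\ne0$ and $\nu+\ri nk_x=-\beta+\ri q$ we have
\begin{equation}\label{e:coer}
\Re p_n(\nu)=(q^2-a_n-3\beta^2)^2-4a_n\beta^2-8\beta^4-\mu+c\beta\ \ge\ c\beta-\sigma(\beta),
\end{equation}
since $\sigma$ is nondecreasing in $a$ and $a_n\le a$. The function $\sigma$ is even, $C^1$ and convex, with $\sigma(0)\le\mu$. Moreover $\sigma(0)>0$ precisely when $a>-\sqrt\mu$.

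Under the hypotheses of Theorem \ref{t:3} there is therefore $\beta_0>0$ with $\sigma(\beta_0)\le c\beta_0$. By convexity, $\sigma(\beta)-c\beta<2\mu$ on $[-\epsilon,\beta_0]$ for some $\epsilon>0$. So $\mc L_++2\mu$ has no root with $-\beta_0\le\Re\nu\le\epsilon$.

A quenched front $W$ lies in the kernel of $\mc M=\mc L_++2\mu1_{\xi>0}+W^2$ on $X_{\alpha,-\epsilon}$ for all $\alpha>0$. Choose $\alpha\in(0,\beta_0)$ avoiding the roots at $-\infty$. Lemma \ref{l:wt}(b) gives $W\in X_{\alpha,\beta_0}\subset X_{\beta_0}$. Then \eqref{e:coer} yields $0=\langle\mc MW,W\rangle_{\beta_0}\ge\iint\re^{2\beta_0\xi}W^4$, a contradiction. \qed

\subsection{Balanced parameters}

We call $(k_x,k_y,c)$ \emph{balanced} in two cases. In the \emph{oblique} case, which includes $k_y=0$, we require \eqref{e:obl} with $\eta>0$ and $0\le\gamma<\ell$. In the \emph{perpendicular} case we require $k_x=\ell=0$, $\eta>0$, $\gamma\ge0$, and
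\begin{equation}\label{e:perp}
\tfrac14\gamma^4+12\eta^4<\mu,\qquad b=\sqrt{\mu+4\eta^2\gamma^2+4\eta^4}-2\eta^2,\qquad a=\gamma^2-\eta^2-b,\qquad c=4\eta b .
\end{equation}
The inequality is equivalent to $b>2\eta^2+\gamma^2/2$. In both cases $b:=c/(4\eta)>2\eta^2$ and $\mu>12\eta^4$.

\begin{Lemma}[Spectral gap]\label{l:gap}
At a balanced parameter, $p_1$ has the roots $\nu_\pm=-\eta+\ri(\ell-k_x\pm\gamma)$, one root with $\Re\nu<-\eta$, and one root $\nu_{\rm u}$ with $\Re\nu_{\rm u}>0$. Moreover $p_1(0)<0$. If \eqref{e:H} holds, no $p_n$ with $|n|\ge3$ has a root in $-\eta\le\Re\nu\le0$.
\end{Lemma}
\begin{proof}
In the perpendicular case $p_1=((\nu+\eta)^2+\gamma^2)((\nu-\eta)^2+\gamma^2-2b)$, and $2b-\gamma^2>4\eta^2$. In the oblique case, with $\nu+\ri k_x=-\eta+\ri q$,
\begin{equation}\label{e:fact}
p_1=\big((q-\ell)^2-\gamma^2\big)S(q),\qquad S(q)=(q+\ell)^2-\gamma^2+4\ri\eta(q+2\ell).
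\end{equation}
In the variable $q+2\ell$, the zeros of $S$ have product $\ell^2-\gamma^2>0$ and a non-real sum. So one has $\Im q>0$, that is, $\Re\nu<-\eta$. The real parts of the four roots sum to zero, so the last is positive. Now \eqref{e:count} gives $p_1(0)<0$.

Next let $n\ge3$ be real. For large $n$ the strip contains no root, and \eqref{e:H} excludes roots on $\ri\R$. It remains to exclude roots with $\nu+\ri nk_x=-\eta+\ri q$, $q\in\R$. With $z=q^2-a_n-\eta^2$, such a root satisfies
\begin{equation}\label{e:root}
\mu=z^2+4\eta^2(b-q^2),\qquad nk_x=q(1-z/b),
\end{equation}
and hence, by \eqref{e:H},
\begin{equation}\label{e:nk}
\sqrt\mu<n^2k^2-1=z+\eta^2-q^2\big(1-(1-z/b)^2\big).
\end{equation}
Suppose first that $0\le z\le b$, and put $\tau=1-q^2/b\le1$. The right side of \eqref{e:nk} is at most $\tau z+\eta^2$, and $\mu=z^2+4\eta^2b\tau$. If $\tau\le1/4$, then $\tau z+\eta^2\le(1/4+1/\sqrt{12})\sqrt\mu$. If $\tau>1/4$, then $(\tau z+\eta^2)^2\le z^2+2\eta^2b\tau+\eta^4\le\mu$. Both contradict \eqref{e:nk}.

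In the perpendicular case, $z\ne b$ forces $q=0$ and $z^2=b^2-4\eta^2\gamma^2\le b^2$. So only $z<0$ remains, and then \eqref{e:nk} fails because $\eta^2<\sqrt\mu$.

In the oblique case, the first equation in \eqref{e:root} reads $(z-2\eta^2)^2=4\ell^2\gamma^2-4\eta^2(a-a_n)$. Thus $z_-\le z<b$, where $z_-=2\eta^2-2\ell\gamma$. The pair $(z_-,\ell-\gamma)$ solves \eqref{e:root} for $n=1$. If $z<0$, then $z^2\le z_-^2$, so $|q|\le\ell-\gamma$. This gives $nk_x\le(\ell-\gamma)(1-z_-/b)=k_x$, which is false.
\end{proof}

\begin{Lemma}[Paths]\label{l:path}
Write $s=\gamma^2$. Balanced parameters with $s=0$ have $c=\cl$, and the following hold.
\begin{enumerate}
\item[(a)] For fixed $a>-\sqrt{3\mu}/2$ there is an analytic path of oblique parameters, $s\in[0,s_*)$. Along it $dc/ds<0$ and $dk_x/ds<0$, and $c\to c_\perp$ as $s\to s_*$.
\item[(b)] The perpendicular parameters include all $(a,c)$ with $0<c<c_\perp$. Those with $s=0$ cover $-\sqrt\mu<a<-\sqrt{3\mu}/2$. For fixed $\eta$, $k_y^2$ decreases with $s$.
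\item[(c)] A balanced parameter satisfies \eqref{e:H} if $s=0$, or if $\mu\le16/25$, or if it lies on the path (a) with $k_y=0$ and $\mu\le144/169$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $L=\ell^2$ and $H=\eta^2$. At $s=0$, substitution gives $\sigma(\eta)=c\eta$ and $\sigma'(\eta)=c$, so $c=\cl$ by convexity.

(a) At $s=0$ take $H=(\sqrt{a^2+6\mu}-a)/12$ and $L=a+3H>0$. The first two equations of \eqref{e:obl} are preserved by
\[
\dot L=-\frac{4L-s+3H}{L+2s+9H},\qquad \dot H=-\frac{L-s-2H}{L+2s+9H},
\]
which we solve as long as $H>0$ and $s<L$. There $-4\le\dot L<0$, $|\dot H|\le1$, and
\[
\frac{\dot c}{c}=-\frac{(L-s)(L+3H)+2H(3L-s)}{2H(L+H)(L+2s+9H)}<0,\qquad
\frac{d}{ds}\frac{L-s}{L+H}=\frac{(H+s)\dot L-(L+H)-(L-s)\dot H}{(L+H)^2}<0 .
\]
The solution reaches the boundary at some finite $s_*$. If $H=0$ there, then $c\to0$ and $a=L+s\ge2\sqrt{Ls}=\sqrt\mu$. Otherwise $L=s$. In both cases $c\to c_\perp$.

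(b) Fix $|a|<\sqrt\mu$. The equations in \eqref{e:perp} are solved by $b=\sqrt{\mu+4H(a+H)}$, $s=a+H+b$. As $H$ increases from $0$, the speed starts at $0$ and $(H,s)$ enters the quarter ellipse $s^2/4+12H^2<\mu$, $H,s>0$. It exits through $s=0$ or through the arc. On $s=0$, $a=H-\sqrt{\mu+4H^2}$ increases from $-\sqrt\mu$ to $-\sqrt{3\mu}/2$, and $c=\cl$. On the arc, $a=s/2-3H$ and $c=8\eta(s/4+H)$, which is \eqref{e:obl} with both $\ell^2$ and $\gamma^2$ replaced by $s/4$. So the exit speed is $c_\perp$, and all smaller speeds are attained. Finally, at fixed $H$, $\p_sa=1-2H/(b+2H)>0$.

(c) Let $s=0$. In the perpendicular case $k^2>1+\sqrt{3\mu}/2$. In the oblique case $k^2-1=H(L^2+5LH+3H^2)/(L+H)^2\ge H$, while $\mu=4aH+24H^2<(8+9H)^2$. Both give \eqref{e:H}.

In general $p_1(0)<0$ gives $9k^2>9-9\sqrt\mu$, which is at least $1+\sqrt\mu$ if $\mu\le16/25$. For $k_y=0$ and $\mu<1$, the path ends at $H=0$ with $\ell\pm\gamma=k_\pm:=(1\pm\sqrt\mu)^{1/2}$. Hence $k_x>2k_+k_-/(k_++k_-)$, and this bound is at least $k_+/3$ if $\sqrt\mu\le12/13$.
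\end{proof}

\section{Free fronts --- proof of Theorem \ref{t:2}}\label{s:free}

We call a parameter \emph{admissible} if $p_1(0)<0$ and \eqref{e:H} holds. We classify the stripes and all solutions of \eqref{e:free} at such parameters, study tails and linearizations, and then treat $c=\cl$.

\subsection{Stripes}

Let $\Lambda_0=1+k^2\p_\theta^2$ and $\mc E(w)=\int_\T\big(\frac12(\Lambda_0w)^2-\frac\mu2w^2+\frac14w^4\big)$.

\begin{Lemma}\label{l:roll}
At an admissible parameter, the critical points of $\mc E$ are $0$ and the shifts of one even function $\up$, which depends analytically on $k$. We have $\mc E_{\rm p}:=\mc E(\up)<0$. The operator $\mc E''(0)$ is invertible, and $\mc E''(\up)\ge0$ has kernel $\R\up'$.
\end{Lemma}
\begin{proof}
The operator $K=\Lambda_0^2-\mu=\mc E''(0)$ is negative on the modes $\pm1$ and positive on the span $Z$ of the others. So $\mc E(r\cos\theta+\cdot)$ is uniformly convex on $Z$. Its unique critical point $z(r)$ is even in $\theta$ and smooth in $r$. Up to shifts, critical points of $\mc E$ correspond to critical points $r\ge0$ of $e(r)=\mc E(r\cos\theta+z(r))$. Here $e(0)=0$, $e<0$ for small $r>0$, and $e\to\infty$.

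Let $u$ be a critical point with $r>0$. Then $\mc E''(u)u'=0$ and $\mc E''(u)u=2u^3$. Any $\phi$ can be written as $t_0u'+tu+z$ with $z\in Z$, and
\[
\langle\mc E''(u)\phi,\phi\rangle=2\int u^2(tu+z)^2+\int u^2z^2+\langle Kz,z\rangle .
\]
This is positive unless $\phi\in\R u'$. Hence $e''>0$ at every positive critical point, so there is exactly one. Analyticity follows from the implicit function theorem on even functions.
\end{proof}

\subsection{A priori bounds and compactness}

Let $\mc N(W)=\iint\tanh(k\xi)W_\xi^2$. A free front is \emph{normalized} if $\mc N(W)=0$ and its limit at $-\infty$ is the function $\up=r\cos\theta+z(r)$, $r>0$. Since $\mc N'(W)W_\xi=-k\iint\operatorname{sech}^2(k\xi)W_\xi^2<0$, the bounds below show that every free front has exactly one normalized shift.

\begin{Proposition}\label{p:cpt}
At an admissible parameter, every solution $W\in X_{\rm loc}$ of \eqref{e:free} with $W_\xi\not\equiv0$ is a free front. On compact sets of admissible parameters, normalized free fronts satisfy
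\begin{equation}\label{e:dec}
|\p^\alpha W_\xi|\le C_\alpha\re^{-\delta_0|\xi|}
\end{equation}
for all multi-indices $\alpha$, with uniform $C_\alpha,\delta_0>0$. In particular they form a compact set under uniform convergence.
\end{Proposition}
\begin{proof}
\emph{Boundedness.} Write $\nabla=(\p_\xi+k_x\p_\theta,k_y\p_\theta)$ and $\Lambda=1+\nabla\cdot\nabla$. Let $0\le\zeta(\xi)\le1$ be a translate of a fixed bump function. Testing \eqref{e:free} with $\zeta^8W$ gives
\[
\iint\zeta^8\big(\tfrac12(\Lambda W)^2+W^4\big)\le C\iint\big(\zeta^6|\nabla W|^2+\zeta^4W^2\big).
\]
Integration by parts gives $\iint\zeta^6|\nabla W|^2\le\epsilon\iint\zeta^8(\Lambda W)^2+C_\epsilon\iint\zeta^4W^2$. Hence $\iint\zeta^8W^4\le C(\iint\zeta^8W^4)^{1/2}$, and $W^3$ is bounded in $L^{4/3}$ on unit cylinders.

If $k_y\ne0$, then $\mc A$ is elliptic of order four. If $k_y=0$, it is $\p_t+(1+\p_x^2)^2$ in the original variables, with parabolic dimension five. Since $4-5/p>0$ for $p=4/3$, interior $L^p$-estimates \cite{DK} give a uniform H\"older bound in both cases. Bootstrapping bounds all derivatives.

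\emph{Lyapunov function.} With $V=W_\xi$, equation \eqref{e:free} reads
\begin{equation}\label{e:exp}
\mc E'(W)+A_1V+A_2V_\xi+A_3V_{\xi\xi}+V_{\xi\xi\xi}=cV .
\end{equation}
On $L^2(\T)$, the operators $A_1=4k_x\Lambda_0\p_\theta$ and $A_3=4k_x\p_\theta$ are skew, and $A_2=2\Lambda_0+4k_x^2\p_\theta^2$ is symmetric. So the bounded function
\[
\mc H(\xi)=\mc E(W)+\tfrac12\langle A_2V,V\rangle+\langle A_3V_\xi+V_{\xi\xi},V\rangle-\tfrac12\|V_\xi\|^2
\]
satisfies $\mc H'=c\|V\|^2$. Put $d(\xi)=\mc H(\xi+1)-\mc H(\xi-1)$. Interior estimates for $(\mc L_++3W^2)V=0$ give $|\p^\alpha V(\xi,\theta)|^2\le C_\alpha d(\xi)$. Thus $|\mc H-\mc E(W)|+\|\mc E'(W)\|^2\le Cd$, by \eqref{e:exp}.

\emph{Decay.} On bounded subsets of $H^5(\T)$ we have $\operatorname{dist}(\mc E(w),\{\mc E_{\rm p},0\})\le C\|\mc E'(w)\|^2$. Near the critical set this follows from the non-degeneracy in Lemma \ref{l:roll}, and elsewhere from compactness in $H^4$. Therefore
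\[
\operatorname{dist}\big(\mc H(\xi),\{\mc E_{\rm p},0\}\big)\le Cd(\xi).
\]
Since $\mc H$ is bounded, nondecreasing and not constant, its limits are $\mc E_{\rm p}$ and $0$. Translate so that $\mc H(0)=\mc E_{\rm p}/2$. For $\xi\le0$, the function $h=\mc H-\mc E_{\rm p}$ satisfies $h(\xi-1)\le Cd(\xi)$, that is, $h(\xi-1)\le\frac C{1+C}h(\xi+1)$. The same argument applies to $-\mc H$ for $\xi\ge0$.

This proves \eqref{e:dec} for this translate. So $W$ converges at $-\infty$ and $+\infty$ to critical points with energies $\mc E_{\rm p}$ and $0$. Finally $\iint V^2=|\mc E_{\rm p}|/c$ is bounded below, so the further translation needed for $\mc N=0$ is bounded.
\end{proof}

\subsection{Tails and the linearization}

Fix a balanced admissible parameter, with rate $\eta$. By Lemma \ref{l:gap}, for small $\epsilon>0$ and all nearby parameters, the only roots of $\mc L_+$ in $-\eta-\epsilon\le\Re\nu\le0$ are the continuations of $\nu_\pm$ and their conjugates. We keep the names $\nu_\pm$.

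\begin{Lemma}\label{l:tail}
Let $0<\beta<\eta$. For nearby parameters, normalized free fronts are uniformly bounded in $X_\beta$, and
\begin{equation}\label{e:tail}
W=-2\Re\Big[\re^{\ri\theta}\sum_{\nu\in\{\nu_+,\nu_-\}}\operatorname{Res}\frac{I(\nu)\re^{\nu\xi}}{p_1(\nu)}\Big]+\tilde W,\qquad I(\nu)=\int_\R\re^{-\nu\xi}(W^3)_1\,d\xi,
\end{equation}
with $\tilde W$ uniformly bounded in $X_{\eta+\epsilon}$.
\end{Lemma}
\begin{proof}
By \eqref{e:dec}, $W\in X_{\beta'}$ for small $\beta'>0$. Whenever $W\in X_{\beta'}$, we have $W^3\in Y_{\beta''}$ for $0<\beta''<3\beta'$. Apply Lemma \ref{l:wt}(a) to $\mc L_+W=-W^3$ finitely many times.
\end{proof}

\begin{Lemma}\label{l:ind}
Let $W$ be a normalized free front at a balanced admissible parameter. For $0\le\beta<\eta$ and small $\delta>0$, the operator $\mc L=\mc L_++3W^2:X_{-\delta,\beta}\to Y_{-\delta,\beta}$ is Fredholm of index $1$. Its kernel does not depend on $\delta$ or $\beta$.
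\end{Lemma}
\begin{proof}
Up to a compact perturbation, $\mc L=\mc L_++\chi V$ with $V=3\up^2$. Deform $V$ through $3\up^2+\lambda$, $0\le\lambda\le2\mu$, and then linearly to $2\mu$.

On functions $\re^{\ri q\xi}w(\theta)$, the operator $\mc L_++V$ acts as a self-adjoint operator minus $\ri cq$. By Lemma \ref{l:roll}, the only imaginary root during the deformation is therefore $\nu=0$, at $\lambda=0$. Since $A_1$ is skew, the critical eigenvalue near this point is $\lambda-c\nu+O(\nu^2)$. So this root is simple and moves to the right.

For small $\delta$ the deformation thus consists of Fredholm operators on $X_{\delta,\beta}$. At its end the Fourier modes decouple into ordinary differential operators. By \eqref{e:count}, the modes $\pm1$ have index $2+3-4=1$, and the others have index $0$. So $\mc L$ has index $2$ on $X_{\delta,\beta}$, and Lemma \ref{l:wt}(b) finishes the proof.
\end{proof}

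\begin{Definition}\label{d:good}
A free front at a balanced admissible parameter is \emph{regular} if the kernel in Lemma \ref{l:ind} is $\R W_\xi$. Equivalently, $(\mc L,\mc N'(W)):X_{-\delta,\beta}\to Y_{-\delta,\beta}\times\R$ is invertible. It is \emph{good} if in addition $I(\nu_+)I(\nu_-)\ne0$.
\end{Definition}

\subsection{The critical front}\label{ss:crit}

By Lemma \ref{l:path}, the parameters of Theorem \ref{t:2} are balanced and admissible, with $\gamma=0$. So $\nu_\pm=\nu_0$ is a double root, and $\langle\mc L_+v,v\rangle_\eta\ge0$ on $X_\eta$ by \eqref{e:coer}.

\begin{Lemma}[Rigidity]\label{l:rig}
Let $v\in X_\beta$, $0<\beta<\eta$, solve $\mc L_+v+Vv=0$, where $0\le V\le C\min(1,\re^{-\eta\xi})$. Then $v-\Re[(A\xi+B)\re^{\nu_0\xi+\ri\theta}]\in X_{\eta+\epsilon}$ for some $A,B\in\C$ and $\epsilon>0$. If $A=0$, then $v=0$.
\end{Lemma}
\begin{proof}
The expansion follows from Lemma \ref{l:wt}(a), since $Vv\in Y_\beta\cap Y_{\beta+\eta}$. Let $A=0$ and $\chi_M=\chi(\xi/M)$. Then $\chi_Mv\in X_\eta$, and $\|\chi_Mv\|_{Y_\eta}=O(M^{1/2})$. Because $p_1'(\nu_0)=0$, the commutator $[\mc L_+,\chi_M]$ applied to $\re^{\nu_0\xi+\ri\theta}$ contains only second and higher derivatives of $\chi_M$. Hence $\|[\mc L_+,\chi_M]v\|_{Y_\eta}=O(M^{-3/2})$, and
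\[
0\le\langle\mc L_+\chi_Mv,\chi_Mv\rangle_\eta=-\iint\re^{2\eta\xi}\chi_M^2Vv^2+O(1/M).
\]
Letting $M\to\infty$ gives $Vv=0$. Since $\mc L_+$ is injective on $X_\beta$, we get $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
\emph{Existence.} Keep $k_x,k_y$ fixed and take $c$ slightly larger than $\cl$. By \eqref{e:coer}, $\langle\mc L_+v,v\rangle_\eta\ge m\|v\|^2_{Y_\eta}$ with $m=(c-\cl)\eta>0$. Likewise $p_1+\lambda$ has no root on $\Re\nu=-\eta$ for $\lambda\ge0$, so $p_1$ has two roots on each side of this line. One root $\nu$ near $\nu_0$ therefore satisfies $-\eta<\Re\nu<-\eta/3$. Put $\phi=(1-\chi)\Re\re^{\nu\xi+\ri\theta}$. Then $|\phi|\le1$ and $\phi\notin Y_\eta$, while $h=-\mc L_+\phi-\phi^3\in Y_\eta$.

For $M\ge1$ let $f_M(w)=w\min(w^2,M^2)$. The map $\mc B(v)=f_M(\phi+v)-f_M(\phi)$ is monotone and Lipschitz on $Y_\eta$. Whenever $\mc L_++t\mc B$ is onto, $t\geq0$, its inverse has Lipschitz constant $1/m$ on $Y_\eta$. By the contraction principle we can pass from $t=0$ to $t=1$ in steps of fixed size. We obtain $v\in X_\eta$ with $\mc L_+v+\mc B(v)=h$, and
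\[
m\|v\|_{Y_\eta}^2+\langle\mc B(v),v\rangle_\eta\le\|h\|_{Y_\eta}^2/m .
\]
The function $W=\phi+v$ solves $\mc L_+W+f_M(W)=0$. Where $|W|\ge2$ we have $4\mc B(v)v\ge f_M(W)W\ge|f_M(W)|^{4/3}$. So $f_M(W)$ is bounded in $L^{4/3}_{\rm loc}$, and $W$ is bounded in local H\"older norms and in $X_{\rm loc}$, independently of $M$.

A subsequence converges to a solution of \eqref{e:free} with $W-\phi\in Y_\eta$. This solution is nonzero and square integrable on $\xi>0$, so it is a free front by Proposition \ref{p:cpt}. Normalize it and let $c\downarrow\cl$. The same proposition gives a free front at $c=\cl$.

\emph{Tail and uniqueness.} By Lemma \ref{l:tail}, free fronts satisfy $W^2\le C\min(1,\re^{-\eta\xi})$. Lemma \ref{l:rig} with $V=W^2$ gives $A\ne0$, which means $I(\nu_0)\ne0$ by \eqref{e:tail}. Shifts multiply $A$ by an arbitrary nonzero complex number, so two fronts $W,\hat W$ can be arranged to have the same $A$. Lemma \ref{l:rig} with $v=W-\hat W$ and $V=W^2+W\hat W+\hat W^2\ge0$ gives $W=\hat W$.

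\emph{Regularity.} Take $0<\beta<\min(\delta_0,\eta)$ and $V=3W^2$. By Lemma \ref{l:rig}, the map $v\mapsto A\in\C$ is injective on the kernel of $\mc L$ in $X_\beta$. This kernel is therefore spanned by $W_\xi$ and $W_\theta$. Only multiples of $W_\xi$ decay at $-\infty$, so $W$ is regular, and in fact good.
\end{proof}

\section{From free to quenched fronts --- proof of Theorem \ref{t:1}}\label{s:qu}

Section \ref{ss:cont} produces good free fronts below the spreading speed. Section \ref{ss:glue} reduces the insertion of the quench to one complex equation, which is solved in Section \ref{ss:red}.

\subsection{Global continuation}\label{ss:cont}

Consider a path of balanced parameters, either oblique with $k_y$ fixed or perpendicular with $\eta$ fixed. By Lemma \ref{l:path}, $k$ decreases with $s=\gamma^2$. So the admissible part of the path is a nonempty interval $[0,s_1)$.

\begin{Proposition}\label{p:odd}
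There is a set $\Sigma\subset(0,s_1)$, which can accumulate only at $s_1$, such that the number of good normalized free fronts is finite and odd for all $s\in[0,s_1)\setminus\Sigma$.
\end{Proposition}

We use the following case of a theorem of Sullivan \cite{Sul}: \emph{near each of its points, a real analytic set of dimension at most one is homeomorphic to a cone over a finite, even number of points.} We call the rays of this cone half-branches.

\begin{proof}
Let $\mc S$ be the set of pairs $(s,W)$ with $W$ a normalized free front, and let $\Gamma\subset\mc S$ be the closure of the good pairs. By Proposition \ref{p:cpt}, both sets are compact over compact intervals of $s$.

Near $(s_0,W_0)\in\mc S$, write $W=\chi\up+w$ with $w\in X_{-\delta,\beta}$, where $\beta=\eta(s_0)/2$ and $\delta<\delta_0$ is small. The map
\begin{equation}\label{e:F}
F(s,w)=\big(\mc L_+W+W^3,\ \mc N(W)\big)\in Y_{-\delta,\beta}\times\R
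\end{equation}
is polynomial in $w$ with coefficients analytic in $s$. Its zeros are the normalized free fronts. By \eqref{e:dec} and Lemma \ref{l:tail}, these are bounded in strictly stronger weights and have bounded derivatives. So uniform convergence in $\mc S$ agrees with convergence of $w$ in $X_{-\delta,\beta}$.

By Lemma \ref{l:ind}, $\p_wF$ is Fredholm of index $0$, and it is invertible exactly at regular fronts. Since $3\beta>\eta$, the function $|I(\nu_+)I(\nu_-)|^2$ is continuous in $(s,w)$, and analytic for $s>0$. Near a good pair, $\mc S$ is thus a graph over $s$ consisting of good pairs. By Section \ref{ss:crit} and compactness, there is exactly one front for small $s\ge0$, and it is good.

Now let $s_0>0$. Lyapunov--Schmidt reduction identifies $\mc S$ locally with the zeros of an analytic map $G(s,x)\in\R^N$, $x\in\R^N$. The good pairs are the zeros at which the analytic function
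\[
h=\det(\p_xG)\,|I(\nu_+)I(\nu_-)|^2
\]
does not vanish. Extend $G$ and $h$ holomorphically. Let $\mc V$ be the union of those irreducible components of the complex germ $\{G=0\}$ on which $h\not\equiv0$. Each of them contains points with $\det\p_xG\ne0$, and so has dimension one. Hence $h$ vanishes on $\mc V$ at most at the base point.

Apart from the base point, the real points of $\mc V$ are therefore precisely the nearby good pairs. By Sullivan's theorem they form an even number of half-branches. Each half-branch is locally a graph over $s$, so $s$ is strictly monotone along it.

By compactness, $\Gamma$ has finite fibers and contains only finitely many non-good pairs over each compact interval. Let $\Sigma$ be the set of their $s$-values. The number of good fronts is locally constant off $\Sigma$. At a point of $\Sigma$, its left and right limits add up to an even number of half-branches. So its parity is the same as at $s=0$.
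\end{proof}

\subsection{Attaching the quench}\label{ss:glue}

Fix a good normalized free front at a balanced admissible parameter, with rate $\eta$. The implicit function theorem, applied to \eqref{e:F} with $(k_x,c)$ in place of $s$, continues it to normalized free fronts $W$ for $(k_x,c)$ in a neighborhood $U$. We shrink $U$ as needed. All estimates below are uniform in $U$.

Let $\mc Q_T=\mc L_++2\mu1_{\xi>T}$ be the linear operator with the quench at $\xi=T$.

\begin{Lemma}\label{l:Q}
The operator $\mc Q_0:X\to Y$ is injective with range $\{f:\int\psi f_1\,d\xi=0\}$, where $\psi:\R\to\C$ decays exponentially. The function $J(\nu)=\int_0^\infty\psi(\xi)\re^{\nu\xi}d\xi$ does not vanish at $\nu_\pm$.
\end{Lemma}
\begin{proof}
We use an elementary fact. Suppose $P_\pm$ are coprime polynomials of degree at most two, $P_\pm(\p_\xi)y_\pm=0$, and $y_+$, $y_-$ agree to third order at $0$. Then both solve the same initial value problem for $P_+P_-$, so $y_+=y_-$, and by coprimality both vanish.

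By \eqref{e:count}, this applies to each Fourier mode of a kernel element, which proves injectivity. The modes $\pm1$ have index $1+2-4=-1$, and the others have index $0$. This gives $\psi$. It decays exponentially because it is an $L^2$-solution of a constant-coefficient equation on each half line.

Suppose $J(\nu)=0$ for $\nu=\nu_+$ or $\nu_-$. Then there is $y\in H^4(\R)$ with $(p_1(\p_\xi)+2\mu1_{\xi>0})y=-2\mu1_{\xi>0}\re^{\nu\xi}$, and $\re^{\nu\xi}+y$ is a $C^3$-solution of the homogeneous equation. For $\xi<0$ it equals $\re^{\nu\xi}+C\re^{\nu_{\rm u}\xi}\not\equiv0$. For $\xi>0$ it is built from the two stable roots of $p_1+2\mu$. Since $p_1$ and $p_1+2\mu$ are coprime, this contradicts the fact above.
\end{proof}

Choose a real $g\in C_c^\infty(\R)$ with $\int\psi g\ne0$, and scale $\psi$ so that $\int\psi g=1$. Then $\psi$ depends continuously on the parameters. For $\lambda\in\C$ put $g_T[\lambda]=2\Re(\lambda\re^{\ri\theta})g(\xi-T)$. The function
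\[
R(\nu)=2\mu I(\nu)J(\nu)\frac{(\nu-\nu_+)(\nu-\nu_-)}{p_1(\nu)}
\]
is holomorphic near $\nu_\pm$, continuous in the parameters, and nonzero at $\nu_\pm$.

\begin{Proposition}\label{p:glue}
There is $\epsilon>0$ such that, for $(k_x,c)\in U$ and large $T$, the equation
\begin{equation}\label{e:glue}
\mc Q_T(W+v)+(W+v)^3+g_T[\lambda]=0
\end{equation}
has a solution $(v,\lambda)\in X_{-\delta,0}\times\C$ that is continuous in $(k_x,c,T)$ and tends to $0$ as $T\to\infty$. For $\nu_+\ne\nu_-$,
\begin{equation}\label{e:lam}
\lambda=\frac{R(\nu_+)\re^{\nu_+T}-R(\nu_-)\re^{\nu_-T}}{\nu_+-\nu_-}+O\big(\re^{-(\eta+\epsilon)T}\big).
\end{equation}
If $k_x=0$ and $W$ is even in $\theta$, then $\lambda$ is real.
\end{Proposition}
\begin{proof}
We add the condition $\mc N'(W)v=0$ and write the system as
\begin{equation}\label{e:fp}
\mc G_T(v,\lambda):=\big(\mc Q_Tv+3W^2v+g_T[\lambda],\ \mc N'(W)v\big)=\big(-2\mu1_{\xi>T}W-3Wv^2-v^3,\ 0\big).
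\end{equation}
We claim that $\mc G_T:X_{-\delta,0}\times\C\to Y_{-\delta,0}\times\R$ has a uniformly bounded inverse for large $T$. The operator $\mc G_{\rm l}=(\mc L,\mc N'(W))$ is invertible by regularity. The operator $\mc G_{\rm r}(v,\lambda)=\mc Q_Tv+g_T[\lambda]$ is invertible from $X\times\C$ to $Y$ by Lemma \ref{l:Q}, with bounds independent of $T$.

Choose cutoffs with $\chi_{\rm l}^2+\chi_{\rm r}^2=1$, $\chi_{\rm l}=1$ for $\xi<T/3$, $\chi_{\rm r}=1$ for $\xi>2T/3$, and derivatives $O(1/T)$. Given $(f,m)$, set $v_{\rm l}=\mc G_{\rm l}^{-1}(\chi_{\rm l}f,m)$ and $(v_{\rm r},\lambda)=\mc G_{\rm r}^{-1}(\chi_{\rm r}f)$. Then $\mc G_T(\chi_{\rm l}v_{\rm l}+\chi_{\rm r}v_{\rm r},\lambda)$ differs from $(f,m)$ by two kinds of terms. Commutators with the cutoffs have norm $O(1/T)$. Terms containing $W$ or $W_\xi$ on $\xi>T/3$ are exponentially small. So $\mc G_T$ is onto. The same estimates, applied to $\mc G_{\rm l}(\chi_{\rm l}v)$ and $\mc G_{\rm r}(\chi_{\rm r}v,\lambda)$, give $\|(v,\lambda)\|\le C\|\mc G_T(v,\lambda)\|$. This proves the claim.

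Splitting at $\xi=T/2$ shows that $\|\psi(\cdot-T)W^2\|_{L^2}\le C\re^{-\epsilon_0T}$ for some $\epsilon_0>0$. Take $\epsilon<\min(\epsilon_0/2,\eta/4)$ small enough for Lemma \ref{l:tail}, and use that lemma with $\beta=\eta-\epsilon$. The inhomogeneity in \eqref{e:fp} is then $O(\re^{-(\eta-\epsilon)T})$. The contraction principle gives a unique small solution, of the same size. It is continuous in $(k_x,c,T)$; note that $1_{\xi>T}:X\to Y$ is norm continuous in $T$, since $X\subset L^\infty$.

Now integrate the first Fourier mode of \eqref{e:fp} against $\psi(\cdot-T)$. The term $\mc Q_Tv$ drops out. The terms $3W^2v+3Wv^2+v^3$ contribute $O(\re^{-(\eta+\epsilon)T})$. So
\[
\lambda=-2\mu\int_0^\infty\psi(\xi)W_1(\xi+T)\,d\xi+O\big(\re^{-(\eta+\epsilon)T}\big),
\]
and inserting \eqref{e:tail} gives \eqref{e:lam}. The last statement follows from uniqueness and the symmetry $(v,\lambda)\mapsto(v(\xi,-\theta),\bar\lambda)$.
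\end{proof}

If $\lambda=0$, then $(W+v)(\cdot+T,\cdot)$ is a quenched front, by \eqref{e:glue}. It remains to find zeros of $\lambda$.

\subsection{The reduced equation}\label{ss:red}

Shrink $U$ so that $|\Re\nu_\pm+\eta|<\epsilon/2$, and put $\omega=\nu_+-\nu_-$. For $\omega\ne0$, the zeros of $\lambda$ are those of
\[
\Phi:=\frac{\omega\,\re^{-\nu_-T}}{R(\nu_-)}\lambda=\frac{R(\nu_+)}{R(\nu_-)}\re^{\omega T}-1+O\big(\re^{-\epsilon T/2}\big).
\]
As a polynomial in $\nu+\ri k_x$, $p_1$ depends on $k_x$ only through the summand $\ri ck_x$. At an oblique parameter with $\gamma>0$, \eqref{e:fact} therefore gives
\begin{equation}\label{e:D}
\omega=2\ri\gamma,\qquad \p_{k_x}\omega=\frac D\gamma,\qquad D=\frac c2\Big(\frac1{S(\ell+\gamma)}+\frac1{S(\ell-\gamma)}\Big).
\end{equation}
Since $\Re S(\ell\pm\gamma)=4\ell(\ell\pm\gamma)>0$, we have $\Re D>0$, also at $\gamma=0$.

\paragraph{Part (i).} By Lemma \ref{l:path}, $s\mapsto c$ maps $(0,s_1)$ decreasingly onto $(c_0,\cl)$. Let $s\notin\Sigma$, and take a good front from Proposition \ref{p:odd}. Keep $c$ fixed and set
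\[
k_x=\ka+\frac{\gamma^2r}{\pi j},\qquad T=\frac{\pi j}\gamma+t .
\]
Then $\omega T=2\pi\ri j+2\ri\gamma t+Dr+O(1/j)$. As $j\to\infty$, $\Phi$ converges locally uniformly in $(r,t)\in\R^2$ to $\varrho\,\re^{2\ri\gamma t+Dr}-1$, with a constant $\varrho\ne0$. Because $\Re D>0$, this limit has a non-degenerate zero. By Brouwer degree, $\Phi$ has a zero nearby for all large $j$.

\paragraph{Part (ii).} Take the critical front as the base point, so that $U$ is a neighborhood of $(\ka(k_y,\cl),\cl)$. For $c<\cl$ let $\gamma=\gamma(c)$. Then $\gamma^2\asymp\cl-c$, since $dc/ds<0$. Fix $j$ and set
\[
k_x=\ka(k_y,c)+\gamma^3r,\qquad T=\frac{\pi j}\gamma+t .
\]
The function $\omega^2$ is analytic on $U$, so \eqref{e:D} gives $\omega^2=-4\gamma^2+4\ri D\gamma^3r+O(\gamma^6)$. Label the roots so that $\omega=2\ri\gamma+D\gamma^2r+O(\gamma^3)$. As $c\to\cl$,
\[
\Phi/\gamma\ \longrightarrow\ 2\ri t+\pi jDr+2\ri R'(\nu_0)/R(\nu_0),
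\]
locally uniformly in $(r,t)$. The limit is an invertible affine map $\R^2\to\C$. So $\Phi$ has a zero with $(r,t)$ bounded, for all $c$ close to $\cl$.

\paragraph{Part (iii).} At a perpendicular parameter, the reflection $\theta\mapsto-\theta$ preserves normalized fronts and regularity. It replaces $I(\nu_\pm)$ by $\overline{I(\nu_\mp)}$, so it is an involution on the set of good fronts. When their number is odd, one of them is even in $\theta$.

The admissible pairs $(\eta,s)$, $s>0$, that carry an even good front form an open set, by the implicit function theorem. By Proposition \ref{p:odd}, its complement in the admissible region meets each line $\eta=\mathrm{const}$ in a countable set, and so has measure zero. The map $(\eta,s)\mapsto(|k_y|,c)$ is smooth. By Lemma \ref{l:path}(b), almost every $(k_y,c)$ in (iii) therefore carries an even good front with $\gamma>0$.

For such a front keep $k_x=0$ and $c$ fixed. Then $\lambda$ and $\psi$ are real, $R(\nu_-)=\overline{R(\nu_+)}$, and
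\[
\gamma\re^{\eta T}\lambda=\Im\big(R(\nu_+)\re^{\ri\gamma T}\big)+O(\re^{-\epsilon T}).
\]
So $\lambda$ has zeros $T_j\to\infty$. The corresponding fronts are nonzero and tend to $0$ locally uniformly, so infinitely many are distinct modulo shifts in $\theta$.

\paragraph{Part (iv).} This follows from Lemma \ref{l:path}(b) and (c). Theorem \ref{t:1} is proved. \qed

\section{Applications and discussion}\label{s:dis}

\paragraph{Summary of results.}
For $\mu\le16/25$ we have determined, up to a null set, the pairs $(k_y,c)$ for which \eqref{e:bvp} can be solved. This addresses the global existence question raised in \cite[\S4]{GS18}, and includes the value $\mu=1/4$ of the computations in \cite{AGGMS}. For parallel stripes, the range $\mu\le144/169$ includes the value $\mu=3/4$ used in \cite{GS23}.

\paragraph{Angles and wavenumbers.}
As $k_y^2$ increases to $1+\sqrt{3\mu}/2$, the wavenumber $\ka(k_y,\cl)$ tends to $0$. By Theorem \ref{t:1}(ii), the angles between stripes and quench realized by fronts are thus dense in $[0,\pi/2]$, for every $\mu>0$. Part (ii) also justifies the absolute spectrum prediction for $k_x$ near detachment \cite{GS23}. Part (i) shows that $\ka$ remains a limit of front wavenumbers far from detachment.

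\paragraph{Extending in parameter space.}
The exceptional speeds are those at which the continued free front degenerates or loses a tail coefficient. We do not know whether any occur. When \eqref{e:H} fails, stripes with a third of the period can enter, and Proposition \ref{p:cpt} would have to allow for broken fronts. Our uniqueness and non-existence statements concern the symmetry class in \eqref{e:bvp} only.

\paragraph{Stability and selection.}
For large $j$, the front $W^j$ contains a long interval on which the trivial state is absolutely unstable, and we expect it to be unstable. By analogy with the Ginzburg--Landau equation \cite{GdR}, the front with $j=1$ in Theorem \ref{t:1}(ii) is the natural candidate for the one seen in simulations. Its stability, and its continuation to all speeds, remain open.

\end{document}
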